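\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\KL}{\operatorname{KL}}
\newcommand{\KLinf}{\operatorname{KL_{inf}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\newcommand{\bQ}{\mathbf Q}

\title{On Lower Bounds for Power-one Sequential Tests:\\ A Short Proof and the Optimal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

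\begin{document}
\maketitle

\begin{abstract}
Agrawal, Ram and Ramdas proved that, along a geometrically spaced sequence of alternatives directly approaching an arbitrary composite null, a power-one test needs at least order $\KLinf^{-1}\log\log\KLinf^{-1}$ samples on average at all but a sparse set of indices. We give a short proof of this theorem. Earlier arguments trap the stopping time $\tau$ in windows and then control how the windows overlap. We instead weight Wald's change of measure by $1/\tau$ and sum a geometric series. The resulting bound is non-asymptotic and holds at every level $\alpha\in(0,1)$. It replaces the factor $1/4$ in the original statement by any number below $1-\alpha$, which we show cannot be improved. We also give a short proof of the same authors' bound for $\alpha\to0$.
\end{abstract}

\section{Introduction}

Consider a statistician who receives i.i.d.\ observations $X_1,X_2,\dots$ and may stop at any time to reject a null class $\calP$ in favor of an alternative class $\calQ$. She must stop with probability at most $\alpha$ under each null law, and almost surely under each alternative. How long does she have to wait?

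\citet{ARR} give two lower bounds, both in terms of the smallest Kullback--Leibler divergence $\KLinf$ from the true alternative to $\calP$. Their Theorem~3.1 treats the Wald regime, $\alpha\to0$. Their main result, Theorem~3.2, treats the Farrell regime, in which $\alpha$ stays fixed and $\KLinf\to0$. We reprove both in full, and our focus is on the second.

An example shows the idea. Take the null $P=N(0,1)$ and the alternatives $Q_i=N(e^{-i},1)$. Up to a time $t_i$ of order $e^{2i}$, data from $Q_i$ resemble data from $P$, so under $Q_i$ the test is still running at time $t_i$ with constant probability. If the test stops at time $\tau$, give scale $i$ the weight $t_i/\tau$ when $t_i<\tau$, and zero otherwise. These weights form a geometric progression and total at most $2$, so their $P$-expectations total at most $2\alpha$. On the other hand, if $\E_{Q_i}[\tau]\le ue^{2i}$ with $u\ge1$, a change of measure shows that the $i$-th weight has $P$-expectation at least $e^{-O(u)}$. Hence only $e^{O(u)}$ scales can be this cheap. Most of the first $N$ scales therefore need $u$ of order $\log N$, which is the iterated logarithm. Nothing in this argument depends on the Gaussian model.

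\paragraph*{Contributions} The paper contains three results.
\begin{enumerate}
\item We prove the Farrell-regime theorem in three short steps (Theorem~\ref{th:farrell}). The only outside tools are Wald's identity and the inequalities of Jensen and Pinsker. The proof gives an explicit bound for every $N$ and every $\alpha\in(0,1)$, with a better constant.
\item We obtain all three assertions of the Wald-regime theorem from the same change of measure (Theorem~\ref{th:wald}).
\item We show by example that the constant in Theorem~\ref{th:farrell} is optimal (Proposition~\ref{prop:sharp}).
\end{enumerate}

\paragraph*{Limitations} We keep the i.i.d.\ assumption, and we do not revisit the general upper bounds of \citet{ARR}. We also do not decide what happens exactly at the critical constant.

\paragraph*{Paper outline} Section~\ref{sec:prelim} fixes the setting, recalls the classical tools and discusses earlier proofs. Section~\ref{sec:lb} proves the two lower bounds. Section~\ref{sec:ub}, on which those proofs do not depend, gives the matching example, and Section~\ref{sec:conc} concludes.

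\section{Preliminaries: setting and classical tools}\label{sec:prelim}

Let $\calP$ and $\calQ$ be disjoint sets of laws on a measurable space. No common dominating measure is assumed. A test is a stopping time $\tau$ of the filtration $\calF_n=\sigma(X_1,\dots,X_n)$, with values in $\N\cup\{\infty\}$. (Adding an independent random seed to the filtration changes none of the proofs.) For $\alpha\in(0,1)$, the class of $\alpha$-correct power-one tests is
\[
\calT_\alpha:=\bigl\{\tau:\ P[\tau<\infty]\le\alpha\ \ \forall P\in\calP,\quad Q[\tau<\infty]=1\ \ \forall Q\in\calQ\bigr\}.
\]

\paragraph*{Divergences} We set $\KL(Q,P):=\E_Q[\log\frac{dQ}{dP}(X_1)]$ if $Q\ll P$, and $\KL(Q,P):=\infty$ otherwise. We write $\KLinf(Q,\calP):=\inf_{P\in\calP}\KL(Q,P)$. Pinsker's inequality \citep[Lemma~2.5]{Tsybakov}, applied to $n$-fold products, states that
\begin{equation}\label{eq:pinsker}
Q[A]\le P[A]+\sqrt{n\KL(Q,P)/2}\qquad\text{for all }A\in\calF_n.
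\end{equation}

\paragraph*{Wald's change of measure} The following two facts go back to \citet{Wald}. We include the proof to show that $P\ll Q$ is not needed.

\begin{lemma}\label{lem:wald}
Let $\tau\in\calT_\alpha$, and let $Q\in\calQ$ and $P\in\calP$ satisfy $\KL(Q,P)<\infty$. Put $L_n:=\sum_{k\le n}\log\frac{dQ}{dP}(X_k)$. For every $h:\N\to[0,\infty)$,
\begin{equation}\label{eq:com}
\E_Q\bigl[h(\tau)e^{-L_\tau}\bigr]\le \E_P[h(\tau);\,\tau<\infty],
\qquad\text{and in particular}\qquad \E_Q\bigl[e^{-L_\tau}\bigr]\le\alpha .
\end{equation}
If $\E_Q[\tau]<\infty$, then $L_\tau$ is $Q$-integrable and
\begin{equation}\label{eq:waldid}
\E_Q[L_\tau]=\KL(Q,P)\,\E_Q[\tau].
\end{equation}
\end{lemma}

\begin{proof}
On $\calF_n$, the density of $Q$ with respect to $P$ is $e^{L_n}$. Hence
\[
\E_Q[e^{-L_n};\,\tau=n]=P[\tau=n,\ e^{L_n}>0]\le P[\tau=n].
\]
Multiplying by $h(n)$ and summing over $n$ gives \eqref{eq:com}. The negative part of $L_1$ is at most $e^{-L_1}$, whose $Q$-mean is at most $1$, so $L_1$ is $Q$-integrable. Thus \eqref{eq:waldid} is Wald's identity for a random walk with integrable steps, stopped at an integrable stopping time.
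\end{proof}

\paragraph*{Related work} The iterated-logarithm bound is due to \citet{Farrell} for exponential families. In that setting the factor $P[\tau=\infty]$, which appears below as $1-\alpha$, is classical; see also \citet{RS}. \citet{CL} proved the Gaussian version that counts easy scales, and \citet{ARR} extended it to general hypotheses. The latter proof attaches to each easy scale a time window that probably contains $\tau$. It then thins the scales until the windows are disjoint, and reaches a contradiction (their Lemmas~3.4--3.7 and Section~3.2.1).

The closest other arguments come from Gaussian best-arm identification. \citet[Lemma~4.1]{CLQ} bound the average normalized cost over scales from below by an entropy. \citet[Section~2]{AKL} and \citet[Appendix~B]{YZZ} prove Kraft-type inequalities, which bound a sum $\sum_i e^{-bu_i}$ over normalized costs $u_i$. Both first count the scales whose cost is below a given level and then integrate over the level. Aronow et al.\ obtain the count from windows, split into disjoint families. Our inequality \eqref{eq:kraft} is of the same type, and we do not claim its form as new. The price of an unknown scale is also studied by \citet{DH} for time-uniform estimation, and by \citet{Orabona} for betting tests as $\alpha\to0$. In the Wald regime, $\KLinf$ can be replaced by a rate that is sometimes smaller; see \citet{DS} and the references there.

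Our proof shares two ingredients with the window arguments: a bound on early stopping, and a change of measure to one common null law. Applying Jensen's inequality conditionally on an event is Wald's device. Using bounded random variables in place of events in such arguments was advocated by \citet{GMS}. What we add is the weight $t_i/\tau$, which we have not seen used for this purpose.

\paragraph*{Notation} We write $\N=\{1,2,\dots\}$ and $\E[Y;A]=\E[Y\mathbf 1_A]$. The same letter denotes a law and the law of an i.i.d.\ sequence drawn from it. Logarithms are natural, $1/0=\infty$ and $1/\infty=0$.

\section{Lower bounds for arbitrary hypotheses}\label{sec:lb}

\subsection{Vanishing error, fixed gap regime}

\begin{theorem}[{\citealp[Theorem~3.1]{ARR}}]\label{th:wald}
Let $Q\in\calQ$ and $K:=\KLinf(Q,\calP)$. Every $\tau_\alpha\in\calT_\alpha$ satisfies $\E_Q[\tau_\alpha]\ge\log(1/\alpha)/K$, and every family of tests $\tau_\alpha\in\calT_\alpha$ satisfies
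\[
\liminf_{n\to\infty}\frac{\tau_{e^{-n}}}{n}\ge\frac1K\qquad Q\text{-a.s.}
\]
If moreover $\tau_{\alpha'}\ge\tau_\alpha$ whenever $0<\alpha'\le\alpha<1/2$, then $\liminf_{\alpha\to0}\tau_\alpha/\log(1/\alpha)\ge1/K$, $Q$-a.s.
\end{theorem}

The almost sure part uses a summability argument familiar from information theory; see, for instance, \citet{AC}.

\begin{proof}
We may assume $K<\infty$. It is enough to prove each claim with $D:=\KL(Q,P)\in(0,\infty)$ in place of $K$, for a fixed $P\in\calP$, and then let $P$ run through a sequence along which $D\to K$.

If $\E_Q[\tau_\alpha]<\infty$, then Lemma~\ref{lem:wald} and Jensen's inequality give $\alpha\ge\exp(-D\,\E_Q[\tau_\alpha])$. This proves the first claim.

Put $\sigma_n:=\tau_{e^{-n}}$. By \eqref{eq:com}, the series $\sum_n n^{-2}\exp(n-L_{\sigma_n})$ has finite $Q$-mean. So, $Q$-a.s., $L_{\sigma_n}\ge n-2\log n$ for all large $n$. Since each $L_k$ is finite, this forces $\sigma_n\to\infty$. The strong law then gives $L_{\sigma_n}/\sigma_n\to D$, and hence $\liminf_n\sigma_n/n\ge1/D$.

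For the last claim, take $n=\lfloor\log(1/\alpha)\rfloor\ge1$ and note that $\tau_\alpha/\log(1/\alpha)\ge\sigma_n/(n+1)$.
\end{proof}

\subsection{Vanishing gap, fixed error regime}

We use the definitions of \citet{ARR}. For $C\ge1$, let $\calS_C$ be the set of sequences $\bQ=(Q_1,Q_2,\dots)$ in $\calQ$ for which there is a single $P\in\calP$, called the \emph{anchor}, such that
\begin{equation}\label{eq:direct}
K_i:=\KLinf(Q_i,\calP)\in\bigl[e^{-2(i+1)},e^{-2i}\bigr)
\quad\text{and}\quad \KL(Q_i,P)\le CK_i\qquad\text{for all }i.
\end{equation}
Let $F(\Delta):=\Delta^{-2}\log\log(1/\Delta)$. Given a test $\tau$ and $c>0$, call the index $i$ \emph{easy} if $\E_{Q_i}[\tau]<cF(\sqrt{K_i})$. Let $\nu(\tau,c,N,\bQ)$ be the number of easy indices $i\le N$.

\begin{theorem}\label{th:farrell}
Let $\alpha\in(0,1)$ and $C\ge1$, with $\calT_\alpha$ and $\calS_C$ nonempty. Fix $q\in(0,1-\alpha)$, and put $\delta:=1-\alpha-q$ and $M:=\alpha e^{2+1/q}/(q\delta)^2$. For all $\tau\in\calT_\alpha$, $\bQ\in\calS_C$, $c>0$ and $N\in\N$,
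\begin{equation}\label{eq:count}
\nu(\tau,c,N,\bQ)\le M\,cC\,(N+1)^{cC/q}\log(N+1).
\end{equation}
Consequently, for every $\gamma>0$ and every $0<c<(1-\alpha)\gamma/C$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\ \sup_{\tau\in\calT_\alpha}\ \sup_{\bQ\in\calS_C}\ \frac{\nu(\tau,c,N,\bQ)}{N^\gamma}=0 .
\end{equation}
\end{theorem}

Theorem~3.2 of \citet{ARR} is the case $\alpha<1/2$, $c=\gamma/(4C)$ of \eqref{eq:limit}. Taking $\gamma=1$ shows that infinitely many indices fail to be easy whenever $c<(1-\alpha)/C$. This gives their Corollary~3.3 with an explicit constant.

\begin{corollary}
For all $\tau\in\calT_\alpha$ and $\bQ\in\calS_C$, we have $\limsup_{i\to\infty}\E_{Q_i}[\tau]/F(\sqrt{K_i})\ge(1-\alpha)/C$.
\end{corollary}

\subsubsection{Proof of Theorem~\ref{th:farrell}}

\begin{proof}
Fix $\tau\in\calT_\alpha$ and $\bQ\in\calS_C$ with anchor $P$, and set
\[
T_i:=\E_{Q_i}[\tau],\qquad u_i:=CK_iT_i,\qquad t_i:=2\delta^2e^{2i}/C,\qquad A_i:=\{t_i<\tau<\infty\}.
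\]

\emph{Step 1: the test does not stop early.} By \eqref{eq:direct}, $t_i\KL(Q_i,P)\le2\delta^2$. Applying \eqref{eq:pinsker} with $n=\lfloor t_i\rfloor$ gives $Q_i[\tau\le t_i]\le\alpha+\delta$, that is, $Q_i[A_i]\ge q$.

\smallskip
\emph{Step 2: change of measure.} Suppose $T_i<\infty$, and apply Lemma~\ref{lem:wald} to $Q_i$ and $P$. Since $-y\le e^{-y}$,
\[
\E_{Q_i}[L_\tau;A_i]=\E_{Q_i}[L_\tau]+\E_{Q_i}[-L_\tau;A_i^c]\le \KL(Q_i,P)\,T_i+\E_{Q_i}[e^{-L_\tau}]\le u_i+1 .
\]
By Step~1, it follows that $\E_{Q_i}[L_\tau\mid A_i]\le(u_i+1)/q$ and $\E_{Q_i}[\tau\mid A_i]\le T_i/q$. The function $(x,y)\mapsto e^{-y}/x=\exp(-y-\log x)$ is convex on $x>0$ and decreasing in each variable. So \eqref{eq:com}, followed by Jensen's inequality given $A_i$, yields
\begin{equation}\label{eq:onescale}
\E_P\Bigl[\frac{t_i}{\tau};A_i\Bigr]
\ \ge\ Q_i[A_i]\;\E_{Q_i}\Bigl[\frac{t_i}{\tau}\,e^{-L_\tau}\Bigm|A_i\Bigr]
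\ \ge\ q^2\,\frac{t_i}{T_i}\,e^{-(u_i+1)/q}.
\end{equation}

\emph{Step 3: sum over the scales.} The $t_i$ grow geometrically with ratio $e^2$, so $\sum_{i:\,t_i<n}t_i/n\le1/(1-e^{-2})\le2$ for every $n\in\N$. The left sides of \eqref{eq:onescale} therefore sum to at most $2P[\tau<\infty]\le2\alpha$. On the right, $t_i/T_i=CK_it_i/u_i\ge2\delta^2e^{-2}/u_i$ by \eqref{eq:direct}. Hence
\begin{equation}\label{eq:kraft}
\sum_{i:\,T_i<\infty}\frac{e^{-u_i/q}}{u_i}\le M .
\end{equation}
An easy index $i\le N$ has $u_i<cC\log\log K_i^{-1/2}\le cC\log(N+1)=:u$, so it contributes at least $e^{-u/q}/u$ to \eqref{eq:kraft}. Thus there are at most $Mue^{u/q}$ such indices, which is \eqref{eq:count}.

Finally, the right side of \eqref{eq:count} depends on neither $\tau$ nor $\bQ$. Choosing $q\in(cC/\gamma,\,1-\alpha)$ makes it $o(N^\gamma)$, which proves \eqref{eq:limit}.
\end{proof}

\begin{remark}[What the weight replaces]
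A window argument uses the indicator of $\{t_i<\tau\le t_i'\}$ where we use $(t_i/\tau)\mathbf 1_{A_i}$. The endpoint $t_i'$ comes from Markov's inequality and grows with the cost of the test. One must therefore first restrict attention to cheap scales, and then thin their windows, partition them, or count their overlaps. Our weights are the same functions of $\tau$ for every test, and they are summable over all scales at once. So none of these steps is needed, and \eqref{eq:kraft} follows with no integration over cost levels. The price is the factor $1/u_i$ in \eqref{eq:kraft}, which does not affect the exponent of $N$.
\end{remark}

\begin{remark}[Other normalizations]
\citet{ARR} also allow the intervals in \eqref{eq:direct} to be multiplied by a fixed $a\in(0,1]$. After dividing each $t_i$ by $a$, the proof gives \eqref{eq:kraft} unchanged, and \eqref{eq:count} with $N+1+\frac12\log(1/a)$ in place of $N+1$. So \eqref{eq:limit} still holds.
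\end{remark}

\section{Upper bound: an example showing that the constant is optimal}\label{sec:ub}

For $\gamma>1$, \eqref{eq:limit} holds for every $c$ because $\nu\le N$. For $\gamma\le1$, the threshold $(1-\alpha)\gamma/C$ cannot be raised, whatever the values of $\alpha$ and $C$. The test below spends nearly all of its error budget on the first observation. It divides the remainder among the scales by the usual union bound.

\begin{proposition}\label{prop:sharp}
For each $C\ge1$ there are classes $\calP,\calQ$ and a sequence $\bQ\in\calS_C$ with the following property. For all $\alpha\in(0,1)$, $\gamma\in(0,1]$ and $c>(1-\alpha)\gamma/C$, some $\tau\in\calT_\alpha$ satisfies
\[
\liminf_{N\to\infty}\frac{\nu(\tau,c,N,\bQ)}{N^\gamma}\ge1 .
\]
\end{proposition}

\begin{proof}
\emph{The hypotheses.} One observation is a sequence $(U_0,U_1,\dots)$ in $[0,1]$; a Borel isomorphism transfers the example to $\mathbb R$ if desired. Under $P_0$, the coordinates are independent and uniform. For $i\ge1$, put $K_i:=e^{-2(i+1)}$ and
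\[
B_i:=\{U_i\le e^{-CK_i}\},\qquad Q_i:=P_0[\,\cdot\mid B_i],\qquad P_i:=P_0\bigl[\,\cdot\mid U_i\le e^{-(C-1)K_i}\bigr].
\]
Let $\calP:=\{P_j:j\ge0\}$ and $\calQ:=\{Q_i:i\ge1\}$. Then $P_i[B_i]=e^{-K_i}$, and $P_j[B_i]=e^{-CK_i}$ for $j\ne i$. Since $Q_i[B_i]=1$, Jensen's inequality gives $\KL(Q_i,P_j)\ge-\log P_j[B_i]$. Equality holds for $j\in\{0,i\}$, because in those cases $Q_i=P_j[\,\cdot\mid B_i]$. Hence $\KLinf(Q_i,\calP)=K_i$, and $\bQ\in\calS_C$ with anchor $P_0$.

\smallskip
\emph{The test.} Choose $\beta\in(0,\alpha)$ and $s>1$ with $(1-\beta)s\gamma<cC$. The integers $i_k:=\lceil k^{1/\gamma}\rceil$, $k\in\N$, are distinct because $\gamma\le1$. For $\varepsilon\in(0,1)$, let $p_{i_k}:=\varepsilon k^{-s}$, and let $p_i:=\varepsilon2^{-i}$ for all other $i$. Put $n_i:=\lceil\log(1/p_i)/(CK_i)\rceil$.

Set $\tau:=1$ if the coordinate $U_0$ of $X_1$ is at most $\beta$. Otherwise let $\tau$ be the smallest of the times $1+n_i$ for which $X_2,\dots,X_{1+n_i}$ all lie in $B_i$, with $\tau:=\infty$ if there is none. Under $Q_i$, we have $\tau\le1+n_i$ almost surely. For every $j\ge0$,
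\[
P_j[\tau<\infty]\le\beta+\sum_{i}P_j[B_i]^{n_i}\le\beta+\sum_ip_i+\varepsilon^{1/C}.
\]
Fix $\varepsilon$ so small that the right side is at most $\alpha$. Then $\tau\in\calT_\alpha$.

\smallskip
\emph{The easy indices.} We have $\E_{Q_i}[\tau]\le1+(1-\beta)n_i$. If $i=i_k$, then $k\le i^\gamma$, and so
\[
K_i\,\E_{Q_i}[\tau]\le2K_i+\frac{1-\beta}{C}\Bigl(s\gamma\log i+\log\frac1\varepsilon\Bigr).
\]
For all large $k$, this is less than $c\log(i+1)=cK_iF(\sqrt{K_i})$, so $i_k$ is easy. Exactly $\lfloor N^\gamma\rfloor$ of the $i_k$ are at most $N$, and the claim follows.
\end{proof}

\section{Conclusion}\label{sec:conc}

Both lower bounds of \citet{ARR} come from the change of measure \eqref{eq:com}. The constant weight $h=1$ gives the Wald regime. The weights $h(n)=(t_i/n)\mathbf 1\{n>t_i\}$, together with Pinsker's inequality, give the Farrell regime with the optimal constant. It would be interesting to know whether other weights give sharp second-order terms for general hypotheses.

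\end{document}
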